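\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{A Linear Programming Bound for\\ Deletion-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known upper bounds on the size of a $q$-ary code which corrects a fixed number $s$ of deletions are packing bounds. They are due to Levenshtein for $s\le q$, and to Cullina and Kiyavash for $s>q$. We prove an asymptotic analog of Delsarte's linear programming bound for these codes, although their metric does not define an association scheme. Both packing bounds are special cases of the new bound. It shows that the Cullina--Kiyavash bound is not asymptotically tight for any $s>q$, except possibly for $s=2q-1$ and six other pairs $(q,s)$. When $s/q$ is large, the bound is improved by a factor which is bounded away from one. We also improve the upper bound on the rate of codes which correct a small constant fraction of deletions.
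\end{abstract}

\section{Introduction}

Deletion-correcting codes were introduced by Levenshtein~\cite{Lev66}, and finding their maximum size is one of the oldest open problems in coding theory. Let $A_q(n,s)$ be the maximum size of a code of length $n$, over an alphabet with $q$ symbols, which corrects $s$ deletions. For fixed $q$ and $s$, Levenshtein's sphere-packing argument gives
$$
A_q(n,s)\le (1+o(1))\,\frac{s!}{(q-1)^s}\cdot\frac{q^n}{n^s}~.
$$
The fractional packing bounds of~\cite{FVY15,KuKi13} refine it for finite lengths, but they have the same leading term. Cullina and Kiyavash~\cite{CuKi14} improved the leading term for $s>q$. They used the fact that the code also corrects $a$ deletions together with $b$ insertions whenever $a+b=s$, and they packed the related mixed balls. The words which can be sent to a given word by such errors form an {\bf\emph{anticode}}, i.e., a set which contains at most one codeword. Their bound is thus of the same type as the {\bf\emph{code-anticode bound}} of~\cite{AAK01,Del73}. To our knowledge it has not been improved since, and it was not known whether it is asymptotically tight.

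In the Hamming scheme and in the Johnson scheme, the sphere-packing bound and the code-anticode bound are both special cases of the {\bf\emph{linear programming bound}} of Delsarte~\cite{Del73}. That bound relies on the regularity of an association scheme. The deletion metric has no such regularity, and even the size of a ball depends on its center.

In this paper we show that a linear programming bound does hold for this metric as the length grows. Let $J$ be the geometric random variable with $\Pr(J=j)=(1-1/q)q^{-j}$ for $j\ge0$. We prove that
$$
A_q(n,s)\le \big(\E\,P(J)+o(1)\big)\frac{q^n}{n^s}
$$
for each monic polynomial $P$ of degree $s$ which is nonnegative \emph{on the nonnegative integers}. The Cullina--Kiyavash bound is obtained from the square of a Meixner polynomial, multiplied by a falling factorial. Since $P$ may be negative between integers, this choice can be improved unless all the zeros of the Meixner polynomial are integers. This condition is similar to Lloyd's condition for perfect codes~\cite{Llo57}, and it fails for almost all parameters. For example, the constant for binary codes which correct six deletions drops from $192$ to $176$. These results improve constants and do not determine the order of $A_q(n,s)$. For $s\ge2$ the known lower bounds, including the recent one of En Gad~\cite{EnG26}, are smaller by a power of $n$.

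The proof uses a commutation relation between a deletion operator and an insertion operator. Such relations are the basis of Stanley's theory of differential posets~\cite{Sta88}. Dieker and Saliola~\cite{DiSa18} used them to find the spectrum of the random-to-random shuffle, where insertions and deletions are counted with multiplicities. We count them without multiplicities, which is needed to obtain the right constants. The resulting relation has an error term, and most of the work is to control it. The fact that positivity on the spectrum of a number operator gives more than sums of squares goes back to Woronowicz~\cite{Wor70}.

The rest of this paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the packing bounds. In Section~\ref{sec:operators} we prove the commutation relation and use it to locate the spectrum and to compute its moments. The linear programming bound is proved in Section~\ref{sec:LP} and compared with the packing bounds in Section~\ref{sec:compare}. Section~\ref{sec:rate} deals with a constant fraction of deletions. Open problems are listed in Section~\ref{sec:conclude}.

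\section{The Packing Bounds and Preliminaries}
\label{sec:prelim}

Let $Q$ be an alphabet with $q\ge2$ symbols. A {\bf\emph{run}} in a word $x$ is a maximal interval of equal letters, and $\rho(x)$ denotes the number of runs in $x$. A {\bf\emph{factor}} of $x$ is a subsequence of consecutive letters. An {\bf\emph{edit}} is a deletion, an insertion, or a substitution of one letter. One edit changes the number of runs by at most two.

\begin{definition}
A code $\cC\subseteq Q^n$ {\bf\emph{corrects $s$ deletions}} if no two distinct codewords have a common subsequence of length $n-s$.
\end{definition}

Suppose that $x$ is transformed into $x'$ by $j$ deletions and $j$ insertions, in any order. The letters of $x$ which were not deleted form a common subsequence of length at least $n-j$. Hence, if $j\le s$, then $x$ and $x'$ are not distinct codewords. The following counts are well known, see e.g.~\cite{CuKi14,Lev66}.

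\begin{lemma}
\label{lem:counts}
A word $x\in Q^n$ has exactly $\rho(x)$ subsequences of length $n-1$ and at most $\binom{\rho(x)+k-1}{k}$ subsequences of length $n-k$. It has exactly $\sum_{i=0}^k\binom{n+k}{i}(q-1)^i$ supersequences of length $n+k$. For $k=1$ this number is $(q-1)n+q$.
\end{lemma}

\begin{theorem}[\cite{CuKi14}]
\label{thm:CK}
If $q$ and $s=a+b$ are fixed, where $a,b\ge0$, then
$$
A_q(n,s)\le(1+o(1))\,\frac{a!\,b!\,q^b}{(q-1)^s}\cdot\frac{q^n}{n^s}~.
$$
\end{theorem}

When $b-1$ is replaced by $b$, the constant in Theorem~\ref{thm:CK} is multiplied by $qb/(s-b+1)$. Therefore its minimum is
$$
\Gamma_q(s)\triangleq\frac{(s-b)!\,b!\,q^b}{(q-1)^s}~,\qquad\text{where}\quad b=\left\lfloor\frac{s}{q+1}\right\rfloor .
$$
For $s\le q$ this is Levenshtein's constant.

Let $(z)_k\triangleq z(z-1)\cdots(z-k+1)$. The factorial moments of the geometric variable $J$ are
\begin{equation}
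\label{eq:geom}
\E\,(J)_k=\frac{k!}{(q-1)^k}~.
\end{equation}

In Sections~\ref{sec:prelim}--\ref{sec:LP} the parameters $q$ and $s\ge2$ are fixed and $n\to\infty$. The implied constants may depend on all the fixed parameters. Let $L\triangleq\lceil(\ln n)^2\rceil$.

\begin{definition}
A word $x\in Q^n$ is {\bf\emph{typical}} if $\abs{\rho(x)-(q-1)n/q}\le n^{2/3}$ and no factor of length $L$ occurs in $x$ at two different positions.
\end{definition}

\begin{lemma}
\label{lem:typical}
The number of words in $Q^n$ which are not typical is $o(q^n/n^s)$.
\end{lemma}
\begin{proof}
For a uniformly random word, $\rho(x)-1$ is binomial with parameters $n-1$ and $(q-1)/q$. By Hoeffding's inequality the first condition fails with probability $e^{-\Omega(n^{1/3})}$. The factors of length $L$ at two given positions are equal with probability $q^{-L}$, also when they overlap. Hence the second condition fails with probability at most $n^2q^{-L}$.
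\end{proof}

\section{The Deletion and Insertion Operators}
\label{sec:operators}

Let $V_m$ be the real inner product space with orthonormal basis $Q^m$. We define the following linear operators.
\begin{itemize}
\item $U:V_m\to V_{m+1}$ sends a word to the sum of its distinct supersequences of length $m+1$.
\item $D:V_m\to V_{m-1}$ sends a word to the sum of its distinct subsequences of length $m-1$. Thus $D$ is the transpose of $U$.
\item $S:V_m\to V_m$ sends a word to the sum of the words at Hamming distance one from it.
\item $Z:V_m\to V_m$ multiplies each word $x$ by $\rho(x)-(q-1)n/q$.
\end{itemize}
Only lengths $m=n+O(1)$ will be used, except in Lemma~\ref{lem:commute}. Let
$$
N\triangleq\frac{(q-1)^2}{q}\,n\qquad\text{and}\qquad T\triangleq\frac1N\,UD~.
$$
The operator $T$ is symmetric and positive semidefinite on each $V_m$.

\subsection{The commutation relation}

\begin{lemma}
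\label{lem:commute}
For each $m\ge1$ and each $x\in Q^m$,
$$
(DU-UD)x=Sx+\big((q-1)m+q-\rho(x)\big)x~.
$$
\end{lemma}
\begin{proof}
For a letter $a$ and a vector $v$, let $a\cdot v$ be obtained by writing $a$ in front of each word of $v$. Sorting words by their first letter gives
$$
U(ay)=a\cdot Uy+\sum_{c\ne a}cay~,\qquad D(ay)=a\cdot Dy+[y_1\ne a]\,y~.
$$
In the second identity $y$ is nonempty, and $[\,\cdot\,]$ is $1$ or $0$ according to whether the condition holds.

We use induction on $m$. For a letter $a$ we have $DUa=(2q-1)a+2\sum_{c\ne a}c$ and $UDa=\sum_c c$, which proves the case $m=1$. Now let $x=ay$, where $y$ is nonempty, and let $\epsilon=[y_1\ne a]$. Let $\Pi$ be the projection which removes the words starting with $a$. The two identities give
\begin{align*}
DUx&=a\cdot DUy+\Pi Uy+(q-1)x+\sum_{c\ne a}ca\cdot Dy+\epsilon\sum_{c\ne a}cy~,\\
UDx&=a\cdot UDy+\sum_{c\ne a}ca\cdot Dy+\epsilon\,Uy~.
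\end{align*}
If $\epsilon=0$, then $\Pi Uy=\sum_{c\ne a}cy$. If $\epsilon=1$, then $\Pi Uy=Uy-x$. In both cases
$$
(DU-UD)x=a\cdot(DU-UD)y+\sum_{c\ne a}cy+(q-1-\epsilon)x~.
$$
Since $Sx=a\cdot Sy+\sum_{c\ne a}cy$ and $\rho(x)=\rho(y)+\epsilon$, the induction step is complete.
\end{proof}

On each $V_m$ with $m=n+O(1)$, Lemma~\ref{lem:commute} can be written as
\begin{equation}
\label{eq:weyl}
DU=UD+NI+E~,\qquad\text{where}\quad E=S-Z+O(1)\,I~.
\end{equation}
If $E$ were zero, then $D$ would lower each eigenvalue of $T$ by one, and hence all the eigenvalues would be integers. The norm of $E$ has the same order as $N$, so it cannot be ignored in general. We show that it can be ignored on the vectors which come from codes.

\subsection{Concentration of the spectrum near the integers}

\begin{definition}
Let $k\ge0$ be fixed. A sequence of vectors $v=v_n\in V_{n-k}$ is {\bf\emph{balanced}} if $\norm{v}=O(1)$, $\norm{Sv}=o(n)$, and $\norm{Zv}=o(n)$.
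\end{definition}

By~(\ref{eq:weyl}), a balanced sequence satisfies $\norm{Ev}=o(N)$. We write $[H,X]$ for $HX-XH$, where each operator acts on the appropriate space. Define
$$
G\triangleq(I+T)^{-1}\qquad\text{and}\qquad B\triangleq\frac{1}{\sqrt N}\,DG~.
$$

\begin{lemma}
\label{lem:preserve}
If $v$ is balanced, then $Gv$ and $Bv$ are balanced.
\end{lemma}
\begin{proof}
Let $H\in\{S,Z\}$. We first show that $\norm{[H,U]}=O(n)$. By transposition this also gives $\norm{[H,D]}=O(n)$.

The entries of $[Z,U]$ are at most twice those of $U$ in absolute value, and the row sums and column sums of $U$ are $O(n)$. This proves the claim for $Z$.

For $S$, write $U=\sum_{p=0}^mU_p$ on $V_m$. Here $U_p$ inserts after position $p$ each letter which differs from the letter in position $p+1$, and $U_m$ appends each letter. Every supersequence is obtained exactly once in this way. Write also $S=\sum_iS_i$, where $S_i$ changes position $i$. A substitution in a position other than $p+1$ can be made before or after $U_p$ with the same result. Hence
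$$
[S,U_p]=S_{p+1}U_p+S_{p+2}U_p-U_pS_{p+1}~,
$$
where terms which refer to a nonexistent position are omitted. This operator has norm $O(1)$, and summing over $p$ proves the claim for $S$.

Next, $G^{1/2}UDG^{1/2}=NT(I+T)^{-1}$ has norm at most $N$. It follows that
$$
\norm{G}\le1~,\qquad\norm{DG}=\norm{GU}\le\sqrt N~,\qquad\norm{DGU}\le N~.
$$
We also have
$$
[H,G]=-G[H,T]G=-\frac1N\Big(G[H,U]\,DG+GU\,[H,D]G\Big)~.
$$
Therefore $\norm{[H,G]}=O(\sqrt n)$ and $\norm{D[H,G]}=O(n)$. Consequently $[H,B]=N^{-1/2}([H,D]G+D[H,G])$ has norm $O(\sqrt n)$. Since $G$ and $B$ have norm at most one, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:integers}
Let $v$ be balanced, and let $\psi$ be a continuous function on $\R$ whose support is a compact subset of $(i,i+1)$, where $i\ge-1$ is an integer. Then $\norm{\psi(T)v}\to0$.
\end{lemma}
\begin{proof}
In this proof $o(1)$ denotes a vector whose norm tends to zero. By~(\ref{eq:weyl}) we have $DT=(T+I+E/N)D$. Since $G$ commutes with $T$, it follows that
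$$
B(I+T)=(T+2I+E/N)B~.
$$
Apply both sides to $Gv$. By Lemma~\ref{lem:preserve} the sequence $BGv$ is balanced, and hence $Bv=(T+2I)BGv+o(1)$. Multiplying by $(T+2I)^{-1}$ gives
$$
BGv=(T+2I)^{-1}Bv+o(1)~.
$$
The same holds for each of the balanced sequences $G^jv$. Hence
$$
B\,g(G)v=g\big((T+2I)^{-1}\big)Bv+o(1)
$$
for each polynomial $g$. By the Weierstrass theorem it holds for each continuous $g$ on $[0,1]$. Taking $g(u)=\psi(1/u-1)$, with $g(0)=0$, we obtain
\begin{equation}
\label{eq:shift}
B\,\psi(T)v=\psi(T+I)\,Bv+o(1)~.
\end{equation}

We now use induction on $i$, for all balanced sequences at once. If $i=-1$, then $\psi(T)=0$ since $T$ is positive semidefinite. Let $i\ge0$. The function $z\mapsto\psi(z+1)$ is supported in $(i-1,i)$ and $Bv$ is balanced. By the induction hypothesis and~(\ref{eq:shift}), $\norm{B\psi(T)v}\to0$. Finally, $B^{\sf T}B=T(I+T)^{-2}$, and $z/(1+z)^2$ is bounded away from zero on the support of $\psi$. Thus $\norm{\psi(T)v}\to0$.
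\end{proof}

\subsection{The moments at a typical word}

A {\bf\emph{walk}} is a sequence of words in which each word is obtained from the previous one by one edit.

\begin{lemma}
\label{lem:walks}
Let $t$ be fixed. The following hold uniformly over the typical words $x$.
\begin{enumerate}
\item If $W$ is a product of $t$ operators from $\{U,D,S\}$, then $\norm{Wx}^2=O(n^tL^{2t})$.
\item $\norm{D^tx}^2=\big(t!/(q-1)^t+o(1)\big)N^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\norm{Wx}^2=\ip{x}{W^{\sf T}Wx}$ counts walks of length $2t$ from $x$ to $x$. For each such walk, fix an edit which realizes each of its steps.

Give the letters of $x$ the labels $1,\ldots,n$. An inserted letter receives the label of its left neighbor, or $0$ if there is none, and a substitution keeps the label. The labels are then nondecreasing along each word of the walk. The {\bf\emph{site}} of an edit is the label of the letter which it inserts, deletes, or changes. Each label is carried by at most $2t+1$ letters, so the sequence of sites determines the walk up to $O(1)$ choices.

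Join two edits if their sites differ by at most $L$, and call the connected components {\bf\emph{clusters}}. A cluster is {\bf\emph{inner}} if all its sites lie in $[L+1,n-L]$. The number of walks with at most $j$ inner clusters is $O(n^jL^{2t})$. Indeed, there are $O(n)$ choices for one site in each inner cluster and $O(L)$ choices for each other site.

Consider an inner cluster with smallest site $p$ and largest site $p'$. The two factors $x_{p-L}\cdots x_{p-1}$ and $x_{p'+1}\cdots x_{p'+L}$ remain intact during the walk. Each of them occurs only once in $x$, so at the end of the walk they are in their original positions. Hence the edits of the cluster restore the part of $x$ between these factors. One edit cannot do this, so each inner cluster has at least two edits. There are therefore at most $t$ inner clusters, which proves the first claim.

For $W=D^t$, the walks consist of $t$ deletions followed by $t$ insertions. If there are $t$ inner clusters, then each consists of one deletion and one insertion which undoes it. Such a walk is determined by the pairing of the deletions with the insertions, and by the runs of $x$ in which the deletions are made. Hence
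$$
\norm{D^tx}^2\le t!\,\rho(x)^t+O(n^{t-1}L^{2t})~.
$$
On the other hand, the sum of the coefficients of $D^tx$ is at least $(\rho(x)-2t)^t$. By Lemma~\ref{lem:counts}, at most $\binom{\rho(x)+t-1}{t}$ of them are nonzero. The Cauchy--Schwarz inequality gives $\norm{D^tx}^2\ge(1-o(1))\,t!\,\rho(x)^t$. Since $\rho(x)=(1+o(1))N/(q-1)$, the second claim follows.
\end{proof}

\begin{lemma}
\label{lem:moments}
For each fixed polynomial $P$, we have $\ip{x}{P(T)x}=\E\,P(J)+o(1)$, uniformly over the typical words $x$.
\end{lemma}
\begin{proof}
It suffices to consider $P(z)=(z)_k$. By~(\ref{eq:weyl}),
$$
U^jD^j(UD-jNI)=U^{j+1}D^{j+1}+\sum_{i=0}^{j-1}U^jD^iED^{j-i}~.
$$
By induction on $k$, the difference $N^k(T)_k-U^kD^k$ is a linear combination, with fixed coefficients, of terms $N^iW_1EW_2$. Here $W_1$ and $W_2$ are products of $U$'s and $D$'s, with lengths $t_1$ and $t_2$ such that $t_1+t_2+2i=2k-2$.

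The words which appear in $W_2x$ are obtained from $x$ by $O(1)$ edits. Hence $\norm{ZW_2x}=O(n^{2/3})\norm{W_2x}$. Applying Lemma~\ref{lem:walks} to $W_1^{\sf T}$, $W_2$, and $SW_2$ gives
$$
N^i\abs{\ip{x}{W_1EW_2x}}\le N^i\norm{W_1^{\sf T}x}\cdot\norm{EW_2x}\le n^{k-1/3}L^{O(1)}=o(N^k)~.
$$
Thus $\ip{x}{(T)_kx}=\norm{D^kx}^2/N^k+o(1)$, and the lemma follows from Lemma~\ref{lem:walks} and~(\ref{eq:geom}).
\end{proof}

\section{The Linear Programming Bound}
\label{sec:LP}

\begin{definition}
Let $\cP_s$ be the set of monic real polynomials of degree $s$ which are nonnegative on all the nonnegative integers. Let
$$
\Lambda_q(s)\triangleq\inf_{P\in\cP_s}\E\,P(J)=\inf_{P\in\cP_s}\ \frac{q-1}{q}\sum_{j=0}^\infty\frac{P(j)}{q^j}~.
$$
\end{definition}

This is a linear program in the $s$ lower coefficients of $P$.

\begin{theorem}
\label{thm:LP}
For each fixed $q\ge2$ and $s\ge2$,
$$
A_q(n,s)\le\big(\Lambda_q(s)+o(1)\big)\frac{q^n}{n^s}~.
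$$
\end{theorem}
\begin{proof}
Fix $P\in\cP_s$. By Lemma~\ref{lem:typical} we may consider only codes whose codewords are typical. Let $\cC$ run through a sequence of such codes which correct $s$ deletions, with $n\to\infty$ and $n^s\abs{\cC}/q^n\ge c$ for a constant $c>0$. It suffices to prove that $c\le\E\,P(J)$.

Let $f\triangleq\abs{\cC}^{-1/2}\sum_{x\in\cC}x$. Let $\mu$ be the probability measure on the eigenvalues of $T$ which gives each eigenvalue the squared norm of the projection of $f$ on its eigenspace. We prove three properties of $\mu$.

\medskip\noindent{\bf The moments.}
If $x$ and $x'$ are distinct codewords and $j\le s$, then $\ip{x'}{T^jx}=0$, since $x'$ cannot be reached from $x$ by $j$ deletions and $j$ insertions. Hence, by Lemma~\ref{lem:moments},
\begin{equation}
\label{eq:total}
\int P\,d\mu=\frac{1}{\abs{\cC}}\sum_{x\in\cC}\ip{x}{P(T)x}=\E\,P(J)+o(1)~.
\end{equation}

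\medskip\noindent{\bf The small eigenvalues.}
Since $s\ge2$, the minimum Hamming distance of $\cC$ is at least three, and so $\norm{Sf}^2=(q-1)n$. Also $\norm{Zf}\le n^{2/3}$. Thus $f$ is balanced. By Lemma~\ref{lem:integers}, the measure of each fixed compact set which contains no integer tends to zero.

Fix $K>0$ and $0<\eta<1$. The set $\{z\in[0,K]:P(z)\le-\eta\}$ is compact and contains no integer, and $P$ is bounded on $[0,K]$. Therefore
\begin{equation}
\label{eq:low}
\int_{[0,K]}P\,d\mu\ge-\eta-o(1)~.
\end{equation}

\medskip\noindent{\bf The large eigenvalues.}
Let $\one$ be the sum of all the words in $Q^n$. By Lemma~\ref{lem:counts}, the sum of the entries of $UD$ in the row of $x$ is $((q-1)n+1)\rho(x)$. These entries are nonnegative, and they join words whose numbers of runs differ by at most four. Hence the coefficient of $x$ in $T^s\one$ is $(1+o(1))n^s$ if $x$ is typical, and it is $O(n^s)$ for every $x$. It follows that
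$$
\ip{f}{T^s\one}=(1+o(1))\,n^s\abs{\cC}^{1/2}\qquad\text{and}\qquad\ip{\one}{T^s\one}=(1+o(1))\,n^sq^n~.
$$
Write $f=f'+f''$, where $f'$ is the projection of $f$ on the eigenspaces whose eigenvalues are at most $K$. Then $\abs{\ip{f'}{T^s\one}}\le K^sq^{n/2}$. This is $o(n^s\abs{\cC}^{1/2})$, since $\abs{\cC}\ge cq^n/n^s$. The Cauchy--Schwarz inequality for the positive semidefinite operator $T^s$ now gives
\begin{equation}
\label{eq:high}
\int_{(K,\infty)}z^s\,d\mu=\ip{f''}{T^sf''}\ge\frac{\ip{f''}{T^s\one}^2}{\ip{\one}{T^s\one}}=(1+o(1))\frac{n^s\abs{\cC}}{q^n}~.
\end{equation}

\medskip
Since $P$ is monic, we can choose $K$ such that $P(z)\ge(1-\eta)z^s$ for all $z>K$. By~(\ref{eq:total}), (\ref{eq:low}), and~(\ref{eq:high}), we have $\E\,P(J)\ge(1-\eta)c-\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

By~(\ref{eq:geom}), the choice $P(z)=(z)_s$ gives Levenshtein's bound.

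\begin{example}
Each polynomial below is given by its zeros. They consist of an initial segment of the nonnegative integers and of pairs of consecutive integers, so the polynomial is in $\cP_s$. The value $\E\,P(J)$ is found by expanding $P$ in falling factorials and using~(\ref{eq:geom}).
$$
\begin{array}{c|c|l|c|c}
q&s&\text{zeros of }P&\E\,P(J)&\Gamma_q(s)\\ \hline
2&6&0,1,3,4,9,10&176&192\\
2&7&0,1,2,5,6,11,12&912&960\\
2&9&0,1,2,4,5,8,9,16,17&32400&34560\\
3&4&0,1,3,4&1&9/8\\
4&5&0,1,2,4,5&28/81&32/81
\end{array}
$$
\end{example}

\section{Comparison with the Packing Bounds}
\label{sec:compare}

Throughout this section $s>q$ and
$$
b\triangleq\left\lfloor\frac{s}{q+1}\right\rfloor,\qquad r\triangleq s+1-(q+1)b~,\qquad\beta\triangleq s-2b+1=(q-1)b+r~.
$$
Note that $b\ge1$ and $1\le r\le q+1$.

\subsection{Meixner polynomials}

Consider the probability distribution
$$
w(x)\triangleq\binom{x+\beta-1}{x}\Big(1-\frac1q\Big)^\beta q^{-x}~,\qquad x=0,1,2,\ldots,
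$$
and let $\norm{F}_w^2\triangleq\sum_xw(x)F(x)^2$. The monic orthogonal polynomials $M_0,M_1,\ldots$ of $w$ are the {\bf\emph{Meixner polynomials}} with parameters $\beta$ and $1/q$. We use the following known facts~\cite[Section 9.10]{KLS10}. These polynomials satisfy $xM_i=M_{i+1}+\alpha_iM_i+\gamma_iM_{i-1}$, where
\begin{equation}
\label{eq:jacobi}
\alpha_i=\frac{(q+1)i+\beta}{q-1}~,\qquad\gamma_i=\frac{q\,i\,(i+\beta-1)}{(q-1)^2}~,
\end{equation}
and $\norm{M_i}_w^2=\gamma_1\cdots\gamma_i$. The polynomial $M\triangleq M_b$ satisfies the difference equation
\begin{equation}
\label{eq:diff}
(x+\beta)M(x+1)=\big(r+(q+1)x\big)M(x)-qx\,M(x-1)~.
\end{equation}
Its zeros $\xi_1,\ldots,\xi_b$ are positive and simple, and there is an integer strictly between any two of them~\cite[Theorems 3.3.1 and 3.41.2]{Sze75}. Let $d_i$ be the distance from $\xi_i$ to the nearest integer, and define
$$
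\Delta\triangleq\frac{1}{\norm{M}_w^2}\sum_{i=1}^bd_i^2\,\norm{\frac{M(x)}{x-\xi_i}}_w^2~.
$$
Clearly, $\Delta>0$ if and only if some zero of $M$ is not an integer.

\begin{lemma}
\label{lem:gain}
$\Lambda_q(s)\le(1-\Delta/3)\,\Gamma_q(s)$.
\end{lemma}
\begin{proof}
For each polynomial $F$, a comparison of the weights gives
\begin{equation}
\label{eq:transfer}
\E\big[(J)_{\beta-1}F(J-\beta+1)\big]=\frac{(\beta-1)!}{(q-1)^{\beta-1}}\sum_{x\ge0}w(x)F(x)~.
\end{equation}
For $F=M^2$, the right-hand side equals $\Gamma_q(s)$, by~(\ref{eq:jacobi}) and since $\beta+b-1=s-b$. We use instead the monic polynomial
$$
F(x)\triangleq M(x)^2-\frac13\sum_{i=1}^bd_i^2\Big(\frac{M(x)}{x-\xi_i}\Big)^2
$$
of degree $2b$. For this $F$, the right-hand side of~(\ref{eq:transfer}) equals $(1-\Delta/3)\Gamma_q(s)$.

It remains to show that $F(x)\ge0$ for each integer $x$, since then $(z)_{\beta-1}F(z-\beta+1)$ is in $\cP_s$. Only the zeros which are not integers contribute to the sum, and each interval between consecutive integers contains at most one of them. For a zero in one of the two intervals adjacent to $x$ we have $d_i\le\abs{x-\xi_i}$. For all the others we use $d_i\le1/2$. Thus
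$$
\sum_{i:\,d_i>0}\frac{d_i^2}{(x-\xi_i)^2}\le2+2\sum_{k\ge1}\frac{1}{4k^2}<3~,
$$
and hence $F(x)\ge0$.
\end{proof}

\subsection{The parameters for which the packing bound is improved}

\begin{theorem}
\label{thm:strict}
Let $s>q\ge2$. If $s\ne2q-1$ and
$$
(q,s)\notin\{(2,4),(2,5),(2,8),(2,10),(3,7),(3,10)\}~,
$$
then $\Lambda_q(s)<\Gamma_q(s)$. For these parameters the bound of Theorem~\ref{thm:CK} is not asymptotically tight.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:LP} and Lemma~\ref{lem:gain}, it suffices to find a zero of $M$ which is not an integer. Recall that $s=(q+1)b+r-1$. We distinguish between two cases.

\medskip\noindent{\bf Case 1.} $b=1$.

The zero of $M$ is $\alpha_0=1+r/(q-1)$. It is an integer only if $r=q-1$, or $q=2$, or $(q,r)=(3,4)$. These give $s=2q-1$ and the pairs $(2,4)$, $(2,5)$, $(3,7)$, which were excluded.

\medskip\noindent{\bf Case 2.} $b\ge2$.

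For an integer $x\ge0$, let $F_x\triangleq\beta(\beta+1)\cdots(\beta+x-1)\,M(x)/M(0)$. It suffices to find $x$ such that $F_xF_{x+1}<0$. By~(\ref{eq:diff}), we have $F_0=1$, $F_1=r$, and
$$
F_{x+1}=\big(r+(q+1)x\big)F_x-qx(\beta+x-1)F_{x-1}~.
$$
In particular $F_2=r(r+1)-q(q-1)b$, and we are done if this number is negative. Otherwise $q(q-1)b\le r(r+1)\le(q+1)(q+2)$, which forces $q\le5$ and leaves twelve triples $(q,b,r)$.

The triples $(2,2,3)$, $(2,3,2)$, and $(3,2,3)$ give the excluded pairs $(2,8)$, $(2,10)$, and $(3,10)$. For the triple $(2,6,3)$, the recurrence gives $F_5=-10080$ and $F_6=5760$. For the other eight triples we have $F_2>0>F_3$, as follows.
$$
\begin{array}{c|r|r||c|r|r}
(q,b,r)&F_2&F_3&(q,b,r)&F_2&F_3\\ \hline
(2,2,2)&2&-24&(3,2,4)&8&-120\\
(2,3,3)&6&-30&(3,3,4)&2&-240\\
(2,4,3)&4&-60&(4,2,5)&6&-390\\
(2,5,3)&2&-90&(5,2,6)&2&-864
\end{array}
$$
This completes the proof.
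\end{proof}

\begin{corollary}
Let $q$ and $s$ be as in Theorem~\ref{thm:strict}, and let $s=a'+b'$ with $a',b'\ge0$. If $\cC\subseteq Q^n$ corrects $s$ deletions, then the fraction of the words of length $n-a'+b'$ which can be obtained from a codeword by $a'$ deletions and $b'$ insertions is at most $\Lambda_q(s)/\Gamma_q(s)+o(1)$. In particular, no sequence of such packings is asymptotically perfect.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:counts}, a typical codeword yields at most $(1+o(1))((q-1)n)^s/(a'!\,b'!\,q^{a'})$ such words, and every codeword yields $O(n^s)$ of them. Apply Lemma~\ref{lem:typical}, Theorem~\ref{thm:LP}, and the minimality of $\Gamma_q(s)$.
\end{proof}

\subsection{A uniform improvement}

\begin{theorem}
\label{thm:uniform}
There exist absolute constants $\eta_0>0$ and $b_0$ such that
$$
\Lambda_q(s)\le(1-\eta_0)\,\Gamma_q(s)
$$
for all $q\ge2$ and all $s\ge b_0(q+1)$.
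\end{theorem}
\begin{proof}
Let $\varphi(x)\triangleq\sqrt{w(x)}\,M(x)/\norm{M}_w$. Let $\sigma(u,v)\triangleq\min\{u^2,v^2\}$ if $uv<0$, and $\sigma(u,v)\triangleq0$ otherwise. This function is continuous.

If $\varphi(x)\varphi(x+1)<0$, then some $\xi_i$ lies in $(x,x+1)$. Let $x^*\in\{x,x+1\}$ be an integer nearest to $\xi_i$. The summand at $x^*$ in the $i$-th term of $\Delta$ equals $\varphi(x^*)^2$. Hence
\begin{equation}
\label{eq:signs}
\Delta\ge\sum_{x\ge0}\sigma\big(\varphi(x),\varphi(x+1)\big)~.
\end{equation}
Assume that the theorem is false. By Lemma~\ref{lem:gain}, there is a sequence of pairs $(q,s)$ along which $b\to\infty$ and $\Delta\to0$. We may assume that $1/q\to\tau\in[0,1/2]$, and then $\beta/(qb)\to1-\tau$.

Let $\nu$ be the probability measure which has mass $\varphi(x)^2$ at $x/b$. Its $k$-th moment is the diagonal entry with index $b$ in the $k$-th power of the tridiagonal matrix whose entries are $\alpha_i/b$ and $\sqrt{\gamma_i}/b$. By~(\ref{eq:jacobi}), for $i=b+O(1)$ these entries tend to $2/(1-\tau)$ and $1/(1-\tau)$, respectively. Hence the moments of $\nu$ tend to those of $(2+2\cos\theta)/(1-\tau)$, where $\theta$ is uniform in $[0,\pi]$. This distribution has compact support, so $\nu$ converges to it weakly. In particular, the measure of each fixed open subinterval of $(0,4/(1-\tau))$ tends to a positive limit.

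In terms of $\varphi$, equation~(\ref{eq:diff}) reads
$$
\sqrt{q(x+1)(x+\beta)}\,\varphi(x+1)+\sqrt{qx(x+\beta-1)}\,\varphi(x-1)=\big(r+(q+1)x\big)\varphi(x)~.
$$
Divide it by $\sqrt{qx(x+\beta)}$ and put $t=x/b$. Uniformly for $t$ in a compact subset of $(0,\infty)$, the three coefficients approach $1$, $1$, and
$$
h(t)\triangleq(1+\tau)\sqrt{\frac{t}{\tau t+1-\tau}}~.
$$
Since $h(0)=0$ and $h(4/(1-\tau))=2$, there exists $t_0\in(0,4/(1-\tau))$ such that $h(t_0)=2\cos(2\pi/5)$.

Each nonzero real solution of $u_{j+1}+u_{j-1}=2\cos(2\pi/5)u_j$ is a nonzero multiple of $\sin(2\pi j/5+\theta_0)$, for some $\theta_0$. As a function of a real variable $j$, it has two zeros in $[0,5)$. They differ by $5/2$, so one of them is not an integer. Hence $\sum_{j=0}^4\sigma(u_j,u_{j+1})>0$. By compactness and homogeneity there exists $c>0$ such that
$$
\sum_{j=0}^4\sigma(u_j,u_{j+1})\ge c\sum_{j=0}^5u_j^2
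$$
whenever $u_0,\ldots,u_5$ satisfy three-term recurrences whose coefficients are close enough to $1$, $1$, and $2\cos(2\pi/5)$.

For large $b$, this inequality applies to $\varphi$ on each six consecutive integers $x$ for which $x/b$ lies in a small fixed interval around $t_0$. Cover a smaller fixed open interval $I_0\ni t_0$ by disjoint windows of this kind. Then~(\ref{eq:signs}) gives $\Delta\ge c\,\nu(I_0)$. This is bounded away from zero, a contradiction.
\end{proof}

\section{A Constant Fraction of Deletions}
\label{sec:rate}

For $0<\delta<1$, let
$$
R_q(\delta)\triangleq\limsup_{n\to\infty}\frac1n\log_qA_q(n,\lfloor\delta n\rfloor)~,
$$
and let $H_q$ be the $q$-ary entropy function. As $\delta\to0$, the bound of Levenshtein~\cite{Lev02} gives $R_q(\delta)\le1-H_q(\delta)+o(\delta)$. Yasunaga~\cite{Yas24} proved the Elias-type bound $R_q(\delta)\le(1-H_q(\delta))/(1-\delta)$, which was improved by Yang~\cite{Yan26}. We are not aware of a bound which is below $1-H_q(\delta)$ by a term linear in $\delta$. The next theorem gives such a bound. It does not use Theorem~\ref{thm:LP}. It carries the mixed packing of Cullina and Kiyavash~\cite{CuKi14} over to this range, by means of a prefix code on short blocks.

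\begin{theorem}
\label{thm:rate}
For each fixed $q\ge2$, as $\delta\to0$,
$$
R_q(\delta)\le1-H_q(\delta)-\delta\log_q\Big(1+\frac1q\Big)+o(\delta)~.
$$
\end{theorem}
\begin{proof}
Fix $0<\varepsilon<1/4$. For constants $k>\ell>2$, write a block $u\in Q^k$ as $u=u'u''$, where $u''$ has length $\ell$. Call $u$ {\bf\emph{good}} if $u''$ does not have period two and $\rho(u')\ge(1-\varepsilon)(q-1)k/q$. Choose first $\ell$ and then $k$ so large that $k-\ell\ge(1-\varepsilon)k$ and the fraction of the blocks which are not good is at most $\varepsilon$.

The {\bf\emph{images}} of a good block $u$ are $u$ itself and the words $vu''$, where $v$ is obtained from $u'$ by one deletion or one insertion. No image is a prefix of another one, since otherwise $u''$ would have period one or two, and in both cases it would have period two. By Lemma~\ref{lem:counts}, there are at least $(1-\varepsilon)(q-1)k/q$ images with a deletion and at least $(1-\varepsilon)(q-1)k$ images with an insertion.

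Split each $x\in Q^n$ into $m=\lfloor n/k\rfloor$ blocks and a remainder. By Hoeffding's inequality, all but at most $e^{-2\varepsilon^2m}q^n$ words have at least $(1-2\varepsilon)m$ good blocks. Let $x$ have this many good blocks. Let $s=\lfloor\delta n\rfloor=a+b$, where $\delta\le\varepsilon/(2k)$ and $n$ is large. Replace $a$ good blocks of $x$ by images with a deletion, and $b$ other good blocks by images with an insertion. By the prefix property, different choices give different words. Their number is at least
$$
\frac{\big((1-2\varepsilon)m-s\big)^s}{a!\,b!}\cdot\frac{\big((1-\varepsilon)(q-1)k\big)^s}{q^a}\ge\frac{\big((1-4\varepsilon)(q-1)n\big)^s}{a!\,b!\,q^a}~.
$$
These words have length $n-a+b$. None of them is obtained from two distinct codewords, since one codeword could then be transformed into the other by $s$ deletions and $s$ insertions. Hence
$$
A_q(n,s)\le e^{-2\varepsilon^2m}q^n+\frac{a!\,b!\,q^b}{\big((1-4\varepsilon)(q-1)n\big)^s}\,q^n~.
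$$
Since $\sum_{b=0}^s\binom sbq^{-b}=(1+1/q)^s$, there is a choice of $b$ for which $a!\,b!\,q^b\le(s+1)\,s!\,(1+1/q)^{-s}$. If $\delta$ is small enough in terms of $\varepsilon$ and $k$, then the second term determines the exponent, and Stirling's formula gives
$$
R_q(\delta)\le1-\delta\log_q\frac{e(q-1)(1+1/q)(1-4\varepsilon)}{\delta}~.
$$
Since $H_q(\delta)=\delta\log_q(e(q-1)/\delta)+O(\delta^2)$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusions and Open Problems for Future Research}
\label{sec:conclude}

We have proved a linear programming bound for codes which correct a fixed number of deletions. The role of the association scheme is taken by one operator, whose spectrum, as seen from a code, concentrates near the integers. The bound contains the known packing bounds, and it is strictly stronger for all $s>q$ apart from the exceptions in Theorem~\ref{thm:strict}. We have also improved the linear term in the upper bound on the rate for a small fraction of deletions. The following questions remain open.

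\begin{enumerate}
\item Is $A_q(n,s)$ of order $q^n/n^s$ for some $s\ge2$? If so, is the constant $\Lambda_q(s)$ attained?

\item Can Theorem~\ref{thm:CK} be improved for $2\le s\le q$, or for the exceptional parameters of Theorem~\ref{thm:strict}? Our results give no improvement in these cases, which include binary codes that correct two deletions.

\item Determine the limiting behavior of $\Lambda_q(s)/\Gamma_q(s)$ as $s\to\infty$. The proof of Theorem~\ref{thm:uniform} does not give an explicit value of $\eta_0$.

\item Find a version of Theorem~\ref{thm:LP} which is useful for short lengths. The identity in Lemma~\ref{lem:commute} is exact for every length.

\item Is $R_q(\delta)<1-H_q(\delta)$ for every $0<\delta<1-1/q$? Theorem~\ref{thm:rate} proves this only for small $\delta$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AAK01} R. Ahlswede, H. K. Aydinian, and L. H. Khachatrian, On perfect codes and related concepts, \emph{Designs, Codes and Cryptography} 22 (2001), 221--237.

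\bibitem{CuKi14} D. Cullina and N. Kiyavash, An improvement to Levenshtein's upper bound on the cardinality of deletion correcting codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 3862--3870.

\bibitem{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{DiSa18} A. B. Dieker and F. V. Saliola, Spectral analysis of random-to-random Markov chains, \emph{Adv. Math.} 323 (2018), 427--485.

\bibitem{EnG26} E. En Gad, Polynomially larger deletion codes by linear hashing of substring counts, arXiv:2609.19493, 2026.

\bibitem{FVY15} A. Fazeli, A. Vardy, and E. Yaakobi, Generalized sphere packing bound, \emph{IEEE Trans. Inform. Theory} 61 (2015), 2313--2334.

\bibitem{KLS10} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{KuKi13} A. A. Kulkarni and N. Kiyavash, Nonasymptotic upper bounds for deletion correcting codes, \emph{IEEE Trans. Inform. Theory} 59 (2013), 5115--5130.

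\bibitem{Lev66} V. I. Levenshtein, Binary codes capable of correcting deletions, insertions, and reversals, \emph{Soviet Physics Doklady} 10 (1966), 707--710.

\bibitem{Lev02} V. I. Levenshtein, Bounds for deletion/insertion correcting codes, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2002), 370.

\bibitem{Llo57} S. P. Lloyd, Binary block coding, \emph{Bell System Tech. J.} 36 (1957), 517--535.

\bibitem{Sta88} R. P. Stanley, Differential posets, \emph{J. Amer. Math. Soc.} 1 (1988), 919--961.

\bibitem{Sze75} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, fourth edition, American Mathematical Society, 1975.

\bibitem{Wor70} S. L. Woronowicz, The quantum problem of moments I, \emph{Rep. Math. Phys.} 1 (1970), 135--145.

\bibitem{Yan26} Y. Yang, Improved Johnson-type bounds for insertion-deletion codes, arXiv:2605.25090, 2026.

\bibitem{Yas24} K. Yasunaga, Improved bounds for codes correcting insertions and deletions, \emph{Designs, Codes and Cryptography} 92 (2024).

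\end{thebibliography}

\end{document}
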